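\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\dH}{d_{\mathrm H}}
\allowdisplaybreaks[1]

\title{Steiner symmetrization along low-discrepancy directions converges to a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
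\maketitle

\begin{abstract}
We prove that the Steiner symmetrals of a planar compact set along any sequence of directions of minimal discrepancy converge to a disk, answering a question of Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c}. More generally, in every dimension and for every nondecreasing $\psi$, the discrepancy bound $O(\psi(N)/N)$ forces convergence to a ball if and only if $\sum_N\psi(N)^{-2}=\infty$. We also estimate the distance from the ball in terms of the discrepancy, with the optimal order for planar convex bodies.
\end{abstract}

\section{Introduction}

Many geometric inequalities are proved by showing that a functional improves under Steiner symmetrization and then driving a set to a ball by repeated symmetrizations. It is therefore useful to know which sequences of directions accomplish the second step. Independent uniform directions do so almost surely. This was proved by Mani-Levitska~\cite{mani} for convex bodies and extended to compact sets by Van Schaftingen~\cite{vs} and Vol\v{c}i\v{c}~\cite{volcic}. Deterministic sequences drawn from finitely many directions were studied by Klain~\cite{klain} and by Bianchi, Gardner, and Gronchi~\cite{bgg}. For rates of convergence along well-chosen or random directions, see Klartag~\cite{klartag} and Coupier and Davydov~\cite{coupier}.

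One might expect every evenly spread sequence to work. However, density in the sphere is not enough~\cite{bklyz}, and Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c}~\cite[Section~5]{bbgv} showed that uniform distribution in the sense of Weyl is not enough either. Their examples equidistribute slowly, whereas the smallest possible order of discrepancy on the circle is $(\log N)/N$, see~\cite{kn}. In~\cite[Open Problem~5.2]{bbgv} they asked whether every sequence of this minimal discrepancy makes the symmetrals of each planar compact set converge to a disk. To our knowledge, the answer was known only for special sequences, such as Kronecker sequences~\cite[Theorem~5.1]{bbgv} and the van der Corput sequence, which was treated by Asad and Burchard~\cite{asad}. Both proofs use the particular structure of the increments.

In this paper, we answer the question affirmatively and find the exact discrepancy threshold in every dimension. We also obtain rates of convergence that depend on the directions only through their discrepancy.

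\medskip
\paragraph{Main results.}
Throughout, $n\geq2$. We write $\C^n$ for the non-empty compact subsets of $\R^n$ and $\K^n$ for the convex ones. Let $B^n$ be the unit ball, $\lambda_n$ the Lebesgue measure, and $\dH$ the Hausdorff distance. For $K\in\C^n$, let $K^*$ be the centred closed ball of the same volume, possibly a point. Given directions $(u_m)\subset\Sn$, we put
\[
K_0=K,\qquad K_m=S_{u_m}K_{m-1},\quad m\in\N,
\]
where $S_u$ is Steiner symmetrization in the direction $u$. If $\sigma$ is the uniform probability measure on $\Sn$, the discrepancy of $(u_m)$ is
\[
D_N=\sup_\Gamma\left|\frac{\#\{m\leq N:u_m\in\Gamma\}}{N}-\sigma(\Gamma)\right|,
\]
where $\Gamma$ runs over the closed spherical caps. For $n=2$ these are the closed arcs.

\begin{theorem}\label{thm:main}
Let $\psi:\N\to[1,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] If $\sum_N\psi(N)^{-2}=\infty$, then for every sequence $(u_m)\subset\Sn$ with $ND_N=O(\psi(N))$ and every $K\in\C^n$,
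\[
\lim_{m\to\infty}\dH(K_m,K^*)=0
\qquad\text{and}\qquad
\lim_{m\to\infty}\lambda_n(K_m\triangle K^*)=0.
\]
\item[(ii)] If $\sum_N\psi(N)^{-2}<\infty$, then there are a uniformly distributed sequence $(u_m)\subset\Sn$ with $ND_N=O(\psi(N))$ and an origin-symmetric $K\in\K^n$ with non-empty interior such that $(K_m)$ does not converge and none of its subsequences converges to a ball.
\end{enumerate}
\end{theorem}

The problem in~\cite{bbgv} is the case $n=2$, $\psi(N)=1+\log N$. Much weaker equidistribution suffices: $D_N=O(N^{-1/2}(\log N)^{1/2})$ forces convergence, while $D_N=O(N^{-1/2}(\log N)^{1/2+\varepsilon})$ does not, for any $\varepsilon>0$. By the Vapnik--Chervonenkis inequality, independent uniform directions satisfy the first bound almost surely. Thus part~(i) also contains the theorem on random directions recalled above.

The rates are expressed through
\[
\Delta_N=\max_{M\leq N}MD_M,
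\]
which is at least $1$. The letters $C,c$ denote positive constants that depend only on $n$ and may change from line to line.

\begin{theorem}\label{thm:rate}
For every sequence $(u_m)\subset\Sn$, every $K\in\K^n$ with $K\subseteq B^n$, and every $N\in\N$,
\[
\lambda_n(K_N\triangle K^*)\leq
\begin{cases}
C\Delta_N^2/N&\text{if }n=2,\\[2pt]
C\exp\bigl(-c(N/\Delta_N^2)^{1/4}\bigr)&\text{if }n\geq3.
\end{cases}
\]
The planar bound is optimal. That is, if $N\geq3$ and $\log N\leq\Delta\leq\sqrt N$, then there are $u_1,\ldots,u_N\in\mathbb S^1$ and a convex body $K\subseteq B^2$ with $\Delta_N\leq C\Delta$ and $\lambda_2(K_N\triangle K^*)\geq c\Delta^2/N$.
\end{theorem}

For planar sequences of minimal discrepancy, this gives the rate $(\log N)^2/N$. We do not claim that the exponent $1/4$ is optimal for $n\geq3$.

\medskip
\paragraph{Structure of the paper.}
Section~\ref{sec:convergence} proves part~(i) of Theorem~\ref{thm:main} through a more general criterion, and Section~\ref{sec:counter} constructs the sequences in part~(ii). Theorem~\ref{thm:rate} is proved in Section~\ref{sec:rates}. Finally, Section~\ref{sec:extensions} gives a rate for arbitrary compact sets and treats other sequences of directions.

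\section{Convergence to the ball}\label{sec:convergence}

For $u\in\Sn$ and $K\in\C^n$, the set $S_uK$ is defined line by line. Each non-empty intersection of $K$ with a line parallel to $u$ is replaced by the closed segment on that line which has the same one-dimensional measure and is centred on $u^\perp$. The segment may be a point. This operation preserves compactness, convexity, volume, and inclusions, and it fixes centred balls. Moreover,
\begin{equation}\label{eq:parallel}
S_uK+\delta B^n\subseteq S_u(K+\delta B^n)\qquad\text{for }\delta>0.
\end{equation}
See~\cite[Section~2]{bbgv}. We also use~\cite[Lemma~3.1(ii)]{bbgv}: if each $L_j$ is obtained from $K\in\C^n$ by finitely many Steiner symmetrizations and $\dH(L_j,L)\to0$ for some $L\in\C^n$, then $\lambda_n(L)=\lambda_n(K)$.

The support function of $K\in\C^n$ is $h_K(v)=\max_{x\in K}x\cdot v$ for $v\in\Sn$. Let $\rho_u$ be the reflection in $u^\perp$ and put
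\[
T_uf=\tfrac12(f+f\circ\rho_u),\qquad T_m=T_{u_m}.
\]
The operator $T_u$ preserves pointwise inequalities and is an orthogonal projection on $L^2(\sigma)$, whose scalar product and norm we denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. Every $L\in\K^n$ satisfies $S_uL\subseteq(L+\rho_uL)/2$, see~\cite{schneider}. Taking $L=\conv K$, we get
\begin{equation}\label{eq:order}
h_{S_uK}\leq T_uh_K\qquad\text{for every }K\in\C^n.
\end{equation}

A \emph{block} is a set of consecutive indices $I=(p,q]\cap\N$, where $0\leq p<q$ are integers. We call it \emph{$\eta$-dense} if every point of $\Sn$ is within Euclidean distance $\eta$ of some $u_m$ with $m\in I$. The goal of this section is the following criterion.

\begin{theorem}\label{thm:blocks}
Suppose that for every $\eta>0$ there are pairwise disjoint $\eta$-dense blocks $I_1,I_2,\ldots$ such that
\[
\sum_{j\in\N}\frac1{\#I_j}=\infty.
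\]
Then $\dH(K_m,K^*)\to0$ and $\lambda_n(K_m\triangle K^*)\to0$ for every $K\in\C^n$.
\end{theorem}

The same condition on block lengths appears in optimization, in the quasi-cyclic orders of Tseng and Bertsekas~\cite{tseng}.

\subsection{Proof of Theorem~\ref{thm:blocks}}

We begin with an estimate that is standard for products of orthogonal projections.

\begin{lemma}\label{lem:block}
Let $g_p,\ldots,g_q\in L^2(\sigma)$ satisfy $T_mg_m=g_m$ and $\langle g_{m-1},g_m\rangle\geq\|g_m\|_2^2$ for $p<m\leq q$. Then the norms $\|g_m\|_2$ are nonincreasing and
\[
\max_{p<m\leq q}\|g_p-T_mg_p\|_2^2\leq(q-p)\bigl(\|g_p\|_2^2-\|g_q\|_2^2\bigr).
\]
The hypotheses hold in particular if $g_m=T_mg_{m-1}$.
\end{lemma}

\begin{proof}
Expanding the square gives $\|g_m-g_{m-1}\|_2^2\leq\|g_{m-1}\|_2^2-\|g_m\|_2^2$. The range of $T_m$ contains $g_m$, and its nearest point to $g_p$ is $T_mg_p$. By the Cauchy--Schwarz inequality,
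\[
\|g_p-T_mg_p\|_2^2\leq\|g_p-g_m\|_2^2\leq(q-p)\sum_{i=p+1}^q\|g_i-g_{i-1}\|_2^2,
\]
and the claim follows by telescoping.
\end{proof}

Fix $K\in\C^n$, choose $a>0$ with $K\subseteq aB^n$, and put $f_m=h_{K_m}+a$ and $E_m=\|f_m\|_2^2$. Then $T_mf_m=f_m$, and $0\leq f_m\leq T_mf_{m-1}$ by~\eqref{eq:order}. Hence
\[
\langle f_{m-1},f_m\rangle=\langle T_mf_{m-1},f_m\rangle\geq\|f_m\|_2^2.
\]
For convex bodies this inequality is due to Ulivelli~\cite[Section~3.1]{ulivelli}. It shows that Lemma~\ref{lem:block} applies to $(f_m)$.

For every $i\in\N$ there is a $(1/i)$-dense block $(p_i,q_i]$ with $p_i\geq i$ and
\[
(q_i-p_i)(E_{p_i}-E_{q_i})\leq1/i.
\]
Otherwise, $E_m$ would decrease by more than $1/(i\,\#I_j)$ across all but finitely many of the blocks given for $\eta=1/i$, which is impossible since $E_m\geq0$. By Lemma~\ref{lem:block},
\begin{equation}\label{eq:almost}
\|h_{K_{p_i}}-T_mh_{K_{p_i}}\|_2^2\leq1/i\qquad\text{for }p_i<m\leq q_i.
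\end{equation}

Passing to a subsequence, we may assume that $K_{p_i}\to L\in\C^n$ in Hausdorff distance and that $u_{p_i}\to v$. Given $u\in\Sn$, choose $m_i\in(p_i,q_i]$ with $u_{m_i}\to u$. The support functions converge uniformly, so~\eqref{eq:almost} gives $T_uh_L=h_L$. Since $u$ is arbitrary, $h_L$ is a constant $r\geq0$. Thus $\conv L=rB^n$, and $L$ contains the set $r\Sn$ of extreme points of this ball.

If $x\in K_{p_i}$, then the segment $[x,\rho_{u_{p_i}}x]$ lies in $K_{p_i}$. In the limit, $[x,\rho_vx]\subseteq L$ for every $x\in L$. These segments fill $rB^n$ as $x$ runs over $r\Sn$, so $L=rB^n$. As $\lambda_n(L)=\lambda_n(K)$, we conclude that $L=K^*$.

Symmetrization preserves inclusion in a centred ball. Therefore $K_m\subseteq(r+o(1))B^n$ along the entire sequence, and equality of volumes gives $\lambda_n(K_m\triangle K^*)\to0$. If $r=0$, Hausdorff convergence is immediate. If $r>0$, then for each $\delta>0$ the sets $K^*\cap(x+\delta B^n)$, $x\in K^*$, have volume bounded away from zero. They all meet $K_m$ for large $m$, and hence $\dH(K_m,K^*)\to0$. \qed

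\subsection{From discrepancy to dense blocks}

If $I\subseteq[1,N]$ is a block and $\Gamma$ is a cap, the number of $m\in I$ with $u_m\in\Gamma$ is at least $\#I\,\sigma(\Gamma)-2\Delta_N$. Consequently,
\begin{equation}\label{eq:hit}
\#I\,\sigma(\Gamma)>2\Delta_N\quad\Longrightarrow\quad u_m\in\Gamma\ \text{ for some }m\in I.
\end{equation}
In particular, for every $\eta>0$ there is $A_\eta\geq1$, depending only on $\eta$ and $n$, such that
\begin{equation}\label{eq:dense}
\text{every block }I\subseteq[1,N]\text{ with }\#I\geq A_\eta\Delta_N\text{ is $\eta$-dense.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Since $\psi$ is nondecreasing, there is $A\geq1$ with $\Delta_N\leq A\psi(N)$ for all $N$. Fix $\eta>0$ and put $W_j=\lceil AA_\eta\psi(2^{j+1})\rceil$. The range $(2^j,2^{j+1}]$ contains $\lfloor2^j/W_j\rfloor$ disjoint blocks of length $W_j$, and they are $\eta$-dense by~\eqref{eq:dense}. Cauchy's condensation test gives $\sum_j2^j/W_j^2=\infty$. The indices with $W_j>2^j$ contribute at most $\sum_j2^{-j}$ to this series. Hence
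\[
\sum_j\left\lfloor\frac{2^j}{W_j}\right\rfloor\frac1{W_j}\geq\frac12\sum_{j:\,W_j\leq2^j}\frac{2^j}{W_j^2}=\infty,
\]
and Theorem~\ref{thm:blocks} applies.
\end{proof}

\section{Constructing the counterexamples in Theorem~\ref{thm:main}}\label{sec:counter}

In the plane we use the slowly turning directions of~\cite[Example~2.1]{bbgv}. In higher dimensions, we turn a hyperplane slowly and choose each direction at random inside the current hyperplane.

Suppose that $\sum_N\psi(N)^{-2}<\infty$. Replacing $\psi(N)$ by $\min\{\psi(N),N^{2/3}\}$, we may assume that $\psi(N)\leq N^{2/3}$. The bound $ND_N=O(\psi(N))$ then implies uniform distribution. Put
\[
\alpha_m=\frac{\varepsilon}{\psi(m)},\qquad\beta_0=0,\qquad\beta_m=\alpha_1+\cdots+\alpha_m,
\]
where $\varepsilon>0$ is so small that
\begin{equation}\label{eq:small}
\sum_{m\in\N}\alpha_m^2\leq\frac1{16n^2}.
\end{equation}
Then $\alpha_m$ decreases to $0$ and $\beta_m\to\infty$. By~\eqref{eq:small}, we also have $\beta_N\leq\sqrt N\leq1/\alpha_N$.

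Let $Q_\beta$ be the rotation by the angle $\beta$ in the plane spanned by $e_1,e_2$ that fixes the orthogonal complement. For a random vector $w$ with law $\sigma$, put
\[
v=\Bigl(\sqrt{w_1^2+w_2^2},\,0,\,w_3,\ldots,w_n\Bigr).
\]
If $\beta$ is uniform on $[0,2\pi)$ and independent of $v$, then $Q_\beta v$ has law $\sigma$. We take independent copies $v_1,v_2,\ldots$ of $v$ and define
\[
u_m=Q_{\beta_m}v_m.
\]
For $n=2$ we have $v=e_1$, and the sequence is deterministic.

\subsection{Estimating the discrepancy}

\begin{lemma}\label{lem:discrepancy}
Almost surely, $ND_N=O(\psi(N))$.
\end{lemma}

\begin{proof}
We first treat the angles, following the classical proof of Fej\'er's theorem~\cite{kn}. Let $J\subseteq\R/2\pi\Z$ be an arc of length $|J|$, and put $\varphi=\one_J-|J|/2\pi$ and $\Phi(x)=\int_0^x\varphi$. Then $|\Phi|\leq2\pi$. The identity
\[
\varphi(\beta_m)=\frac{\Phi(\beta_m)-\Phi(\beta_{m-1})}{\alpha_m}
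\]
holds unless $[\beta_{m-1},\beta_m]$ contains an endpoint of $J$ modulo $2\pi$. This happens for at most $\beta_N+4$ indices $m\leq N$, and for those the two sides differ by at most $1$. Since $1/\alpha_m$ is nondecreasing, summation by parts gives
\begin{equation}\label{eq:fejer}
\left|\sum_{m\leq N}\one_J(\beta_m)-\frac{N|J|}{2\pi}\right|\leq\frac{4\pi}{\alpha_N}+\beta_N+4\leq\frac{C}{\alpha_N}.
\end{equation}
For a cap $\Gamma$ and a fixed $v$, the set $J(v)=\{\beta:Q_\beta v\in\Gamma\}$ is an arc, possibly empty or the whole circle. Moreover, $\Prob(u_m\in\Gamma)=\E\one_{J(v)}(\beta_m)$ and $\sigma(\Gamma)=\E|J(v)|/2\pi$. Averaging~\eqref{eq:fejer} over $v$ therefore yields
\[
ND_N\leq\frac{C}{\varepsilon}\psi(N)+Z_N,\qquad
Z_N=\sup_\Gamma\left|\sum_{m\leq N}\bigl(\one_\Gamma(u_m)-\Prob(u_m\in\Gamma)\bigr)\right|.
\]
The supremum can be restricted to a countable family of caps, so $Z_N$ is measurable.

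We now use standard facts on empirical processes, see~\cite[Chapters~3, 11, and~13]{blm}. As the $u_m$ are independent, the symmetrization inequality gives
\[
\E Z_N\leq2\,\E\sup_\Gamma\left|\sum_{m\leq N}\xi_m\one_\Gamma(u_m)\right|,
\]
where the $\xi_m$ are independent random signs. Caps form a class of Vapnik--Chervonenkis dimension at most $n+1$. By Dudley's entropy bound, the expectation over the signs is thus at most $C\sqrt N$ for any fixed $u_1,\ldots,u_N$. Changing one $u_m$ changes $Z_N$ by at most $1$, so the Efron--Stein inequality bounds the variance of $Z_N$ by $N$. Hence $\E Z_N^2\leq CN$.

The sequence $(Z_N)$ is a nonnegative submartingale, and Doob's inequality gives
\[
\Prob\Bigl(\max_{N\leq2^{j+1}}Z_N>\psi(2^j)\Bigr)\leq\frac{C\,2^j}{\psi(2^j)^2}.
\]
These bounds are summable by the condensation test. By the Borel--Cantelli lemma, almost surely $Z_N\leq\psi(N)$ for all large $N$.
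\end{proof}

\subsection{A segment that keeps turning}

Put $a_m=Q_{\beta_m}e_2$, so that $a_m\perp u_m$. We follow the successive projections
\[
x_0=e_2,\qquad x_m=x_{m-1}-(x_{m-1}\cdot u_m)u_m.
\]

\begin{lemma}\label{lem:tracking}
With probability at least $2/3$, the norms $|x_m|$ decrease to some $\gamma\geq1/2$ and the distance from $x_m$ to the line $\R a_m$ tends to zero.
\end{lemma}

\begin{proof}
Let $\pi_m$ be the orthogonal projection onto $a_m^\perp$, and put $y_m=\pi_mx_{m-1}$ and $z_m=\pi_mx_m$. We have $z_0=0$, $|x_m|\leq1$, and $\|\pi_m-\pi_{m-1}\|=\sin\alpha_m$. Therefore
\[
|y_m|\leq|z_{m-1}|+\alpha_m,\qquad z_m=y_m-(y_m\cdot u_m)u_m.
\]
Since $\E\,vv^T=\diag(2/n,0,1/n,\ldots,1/n)$, every fixed $y\in a_m^\perp$ satisfies $\E(y\cdot u_m)^2\geq|y|^2/n$. As $y_m$ is independent of $u_m$, it follows that $\E|z_m|^2\leq\kappa^2\,\E|y_m|^2$, where $\kappa=\sqrt{1-1/n}$.

The numbers $\zeta_m=(\E|y_m|^2)^{1/2}$, with $\zeta_0=0$, thus satisfy $\zeta_m\leq\kappa\zeta_{m-1}+\alpha_m$. Hence $\zeta_m\leq\sum_{i\leq m}\kappa^{m-i}\alpha_i$. By Young's inequality and~\eqref{eq:small},
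\[
\E\sum_{m\in\N}|y_m|^2\leq\frac1{(1-\kappa)^2}\sum_{m\in\N}\alpha_m^2\leq4n^2\sum_{m\in\N}\alpha_m^2\leq\frac14.
\]
With probability at least $2/3$ we have $\sum_m|y_m|^2\leq3/4$. On this event $|z_m|\leq|y_m|\to0$, and
\[
|x_m|^2=1-\sum_{i\leq m}(y_i\cdot u_i)^2\geq\frac14.\qedhere
\]
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}]
Fix a realization of $(u_m)$ for which the conclusions of both lemmas hold. Let $K=[-e_2,e_2]+\delta B^n$ with $0<\delta<1$, so that $\lambda_n(K)\leq C\delta^{n-1}$. The symmetral $S_uL$ always contains the projection of $L$ onto $u^\perp$. By~\eqref{eq:parallel} and induction,
\[
K_m\supseteq[-x_m,x_m]+\delta B^n.
\]
Every subsequential limit of $(K_m)$ therefore has diameter at least $1$ and volume at most $C\delta^{n-1}$. For small $\delta$ it cannot be a ball.

Suppose that $(K_m)$ converges. The vectors $a_m$ accumulate at every point of the unit circle in the plane spanned by $e_1,e_2$. The limit then contains the $\delta$-neighbourhood of a two-dimensional disk of radius $1/2$, so its volume is at least $c\delta^{n-2}$. This is a contradiction for small $\delta$.
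\end{proof}

\section{Rates of convergence}\label{sec:rates}

For $L\in\C^n$ we write
\[
R(L)=\max_{x\in L}|x|=\max_{\Sn}h_L,\qquad w(L)=\int_{\Sn}h_L\,d\sigma,
\]
and for a block $I=(p,q]$ we put $T_I=T_q\cdots T_{p+1}$. We first estimate these linear operators and then return to Steiner symmetrization.

\begin{proposition}\label{prop:linear}
Let $I\subseteq[1,N]$ be a block and put $t=\#I/\Delta_N^2$. Every $L\in\C^n$ with $L\subseteq B^n$ satisfies
\[
\|T_Ih_L-w(L)\|_\infty\leq\omega(t),\qquad\text{where}\quad
\omega(t)=\begin{cases}C/t&\text{if }n=2,\\ C\exp(-ct^{1/3})&\text{if }n\geq3.\end{cases}
\]
\end{proposition}

Since $h_L=h_{\conv L}$, we may assume in the proof that $L$ is convex.

\subsection{Proof of Proposition~\ref{prop:linear} in the plane}

Write $u_m=(\cos\beta_m,\sin\beta_m)$ and regard functions on $\mathbb S^1$ as functions of the angle $\theta$. The distribution $h_L''+h_L$ is a nonnegative measure of mass at most $2\pi$, and $|h_L|\leq1$. Hence
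\[
h_L(\theta)=w(L)+\sum_{k\geq1}b_k\cos k(\theta-\theta_k),\qquad|b_k|\leq\frac3{k^2}.
\]
The reflection $\rho_{u_m}$ sends $\theta$ to $2\beta_m+\pi-\theta$. For every $\beta\in\R$, it follows that
\begin{equation}\label{eq:cosine}
T_m\cos k\bigl(\theta-\beta-\tfrac\pi2\bigr)=\cos k(\beta_m-\beta)\,\cos k\bigl(\theta-\beta_m-\tfrac\pi2\bigr).
\end{equation}
For $k\in\Z$ define
\[
\nu(k)=\Biggl(\sum_{m=p+2}^q\sin^2k(\beta_m-\beta_{m-1})\Biggr)^{1/2}.
\]
Using $|\cos x|\leq\exp(-\frac12\sin^2x)$, we obtain
\begin{equation}\label{eq:series}
\|T_Ih_L-w(L)\|_\infty\leq3\sum_{k\geq1}\frac{e^{-\nu(k)^2/2}}{k^2}.
\end{equation}

We next bound $\nu(k)$ from below for $k\geq1$. Put $W=\lceil9k\Delta_N\rceil\leq10k\Delta_N$, and consider a block of length $W$ inside $I$ with first index $m_0$. The arc $\beta_{m_0}+[\pi/(4k),3\pi/(4k)]$ has $\sigma$-measure $1/(4k)$. By~\eqref{eq:hit}, the block contains an index $m$ with $\sin^2k(\beta_m-\beta_{m_0})\geq1/2$. Since $|\sin(x+y)|\leq|\sin x|+|\sin y|$, the Cauchy--Schwarz inequality shows that the increments within this block contribute at least $1/(2W)$ to $\nu(k)^2$. Summing over disjoint blocks gives
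\begin{equation}\label{eq:nu}
\nu(k)^2\geq\left\lfloor\frac{\#I}{W}\right\rfloor\frac1{2W}\geq\frac{t}{200k^2}-1.
\end{equation}

Inserting~\eqref{eq:nu} directly in~\eqref{eq:series} would give only $Ct^{-1/2}$. To gain the full power, we show that the frequencies with small $\nu(k)$ are far apart. For $s\in\N$ let
\[
F_s=\{k\geq0:\nu(k)\leq s\}.
\]
This set contains $0$. If $k<k'$ belong to $F_s$, then $\nu(k'-k)\leq\nu(k')+\nu(k)\leq2s$, and~\eqref{eq:nu} gives $k'-k\geq\sqrt t/(32s)$. The $j$-th positive element of $F_s$ is therefore at least $j\sqrt t/(32s)$. Consequently,
\[
\sum_{k\geq1}\frac{e^{-\nu(k)^2/2}}{k^2}
\leq\sum_{s\geq1}e^{-(s-1)^2/2}\sum_{k\in F_s\setminus\{0\}}\frac1{k^2}
\leq\frac Ct\sum_{s\geq1}s^2e^{-(s-1)^2/2}.
\]
The last series converges, which proves the claim. \qed

\subsection{Proof of Proposition~\ref{prop:linear} in higher dimensions}

For $n\geq3$ the compact connected group $SO(n)$ is semisimple. Given a probability measure $\mu$ on it, put
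\[
\gap_b(\mu)=1-\max_\pi\left\|\int\pi(Q)\,d\mu(Q)\right\|,
\]
where $\pi$ runs over the finitely many nontrivial irreducible unitary representations whose highest weight has norm at most $b$. Varj\'u~\cite[Theorem~6]{varju} proved that there are $b_0\geq3$ and $c>0$, depending only on the group, such that
\begin{equation}\label{eq:varju}
\gap_b(\mu)\geq\frac{c\,\gap_{b_0}(\mu)}{\log^2b}\qquad\text{for all }\mu\text{ and all }b\geq b_0.
\end{equation}
We apply this to the space $\mathcal H_k$ of spherical harmonics of degree $k\geq1$. Its complexification is irreducible, and its highest weight is $k$ times a fixed weight.

\begin{lemma}\label{lem:gap}
There is $\eta>0$, depending only on $n\geq3$, such that every $\eta$-dense block $J$ satisfies
\[
\max_{m\in J}\|g-T_mg\|_2^2\geq\frac{c\,\|g\|_2^2}{\log^2(k+1)}\qquad\text{for all }k\geq1\text{ and }g\in\mathcal H_k.
\]
\end{lemma}

\begin{proof}
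Let $\mu_0$ be the law of $\rho_u\rho_v$, where $u,v$ are independent with law $\sigma$. Its support contains the identity and generates $SO(n)$. By strict convexity, a vector whose norm is preserved by $\int\pi\,d\mu_0$ is fixed by this support, and hence by $SO(n)$. Thus $\gap_{b_0}(\mu_0)>0$.

Replace $u$ and $v$ by their nearest points in $\{u_m:m\in J\}$, breaking ties by the index, and let $\mu$ be the resulting law of $\rho_u\rho_v$. If $\eta$ is small enough, uniform continuity of finitely many representations gives $\gap_{b_0}(\mu)\geq\frac12\gap_{b_0}(\mu_0)$. By~\eqref{eq:varju},
\[
\int\|g-g\circ Q^{-1}\|_2^2\,d\mu(Q)
=2\|g\|_2^2-2\int\langle g,g\circ Q^{-1}\rangle\,d\mu(Q)
\geq\frac{c\,\|g\|_2^2}{\log^2(k+1)}.
\]
For $Q=\rho_u\rho_v$ we have $\|g-g\circ Q^{-1}\|_2\leq2\|g-T_ug\|_2+2\|g-T_vg\|_2$, and the lemma follows.
\end{proof}

We may assume that $t\geq1$. Take $\eta$ from Lemma~\ref{lem:gap} and put $W=\lceil A_\eta\Delta_N\rceil$. Each $T_m$ preserves $\mathcal H_k$. By~\eqref{eq:dense} and Lemmas~\ref{lem:block} and~\ref{lem:gap}, every block $J\subseteq I$ of length $W$ satisfies
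\[
\|T_Jg\|_2^2\leq\left(1-\frac{c}{W\log^2(k+1)}\right)\|g\|_2^2\qquad\text{for }g\in\mathcal H_k.
\]
Since $I$ contains $\lfloor\#I/W\rfloor$ disjoint such blocks, the norm of $T_I$ on $\mathcal H_k$ is at most $C\exp(-ct/\log^2(k+1))$.

The function $h_L$ is $1$-Lipschitz, and the spherical Laplacian acts on $\mathcal H_k$ as $-k(k+n-2)$. Hence the part of $h_L$ of degree greater than $M$ has $L^2$ norm at most $1/M$. With $M=\lceil\exp(t^{1/3})\rceil$, the function $g=T_Ih_L-w(L)$ satisfies
\[
\|g\|_2\leq C\exp\left(-\frac{ct}{\log^2(M+1)}\right)+\frac1M\leq C\exp(-ct^{1/3}).
\]
Finally, $g$ is $1$-Lipschitz and $\|g\|_\infty\leq2$. Thus $|g|\geq\|g\|_\infty/2$ on a cap of radius $\|g\|_\infty/2$, which gives $\|g\|_\infty^{n+1}\leq C\|g\|_2^2$ and completes the proof. \qed

\subsection{The upper bounds in Theorem~\ref{thm:rate}}

We pass to Steiner symmetrization by the method of Klartag~\cite[Section~6]{klartag}. It rests on an inequality of Bokowski and Heil~\cite{bh}, see also~\cite[Theorem~6.1]{klartag}: if a convex body $L\subseteq RB^n$ has the volume of $rB^n$, then
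\[
n^2R^{n-1}w(L)\leq r^n+(n^2-1)R^n.
\]
Since $r\leq R$, this implies $w(L)-r\leq\vartheta(R-r)$ with $\vartheta=1-n^{-2}$.

Let $K\subseteq B^n$ be convex, write $K^*=rB^n$, and put $\varepsilon_m=R(K_m)-r$. This sequence is nonincreasing and lies in $[0,1]$. Moreover,
\[
\lambda_n(K_N\triangle K^*)=2\lambda_n(K_N\setminus K^*)\leq C\varepsilon_N.
\]
For a block $I=(p,q]\subseteq[1,N]$, iterating~\eqref{eq:order} gives $h_{K_q}\leq T_Ih_{K_p}$. By Proposition~\ref{prop:linear},
\begin{equation}\label{eq:recursion}
\varepsilon_q\leq\vartheta\varepsilon_p+\omega\bigl((q-p)/\Delta_N^2\bigr).
\end{equation}

If $n=2$, then $\vartheta=3/4$. Put $\ell_j=\lfloor\frac N5(\frac45)^j\rfloor$ for $j\geq0$, and let $J$ be the first index with $\ell_J=0$. Since $\sum_j\ell_j\leq N$, we can place adjacent blocks of lengths $\ell_0,\ldots,\ell_{J-1}$ backwards from $N$. We have $\vartheta^J\leq5/N$ and $\ell_j\geq\frac N{10}(\frac45)^j$ for $j<J$. Iterating~\eqref{eq:recursion} gives
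\[
\varepsilon_N\leq\vartheta^J+\sum_{j<J}\vartheta^j\frac{C\Delta_N^2}{\ell_j}
\leq\frac5N+\frac{C\Delta_N^2}{N}\sum_{j\geq0}\left(\frac{15}{16}\right)^j
\leq\frac{C\Delta_N^2}{N}.
\]

If $n\geq3$, we may assume that $t=N/\Delta_N^2\geq1$. We use $J=\lfloor t^{1/4}\rfloor$ adjacent blocks of length $\lfloor N/J\rfloor\geq\frac12t^{3/4}\Delta_N^2$. Then
\[
\varepsilon_N\leq\vartheta^J+n^2\omega\bigl(\tfrac12t^{3/4}\bigr)\leq C\exp(-ct^{1/4}).
\]
This proves both upper bounds.

\subsection{A planar example: Optimality of the rate}

It remains to prove the last assertion of Theorem~\ref{thm:rate}. The directions will run through the vertices of a slowly turning regular polygon in van der Corput order.

Let $N\geq3$ and $\log N\leq\Delta\leq\sqrt N$. Choose $k=2^d$ with $2\sqrt N/\Delta\leq k<4\sqrt N/\Delta$, and put $P=\lceil4\Delta\rceil$. Then $1\leq d\leq C\Delta$ and $kP\geq8\sqrt N$. Let $\tau$ be the involution of $\{0,\ldots,k-1\}$ that reverses the $d$ binary digits, extended to a $k$-periodic function on $\Z$. We take $u_m=(\cos\beta_m,\sin\beta_m)$ with
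\[
\beta_m=\frac{2\pi}{k}\left(\tau(m-1)+\frac{m-1}{kP}\right).
\]

\begin{lemma}\label{lem:example}
These directions satisfy $\Delta_N\leq C\Delta$.
\end{lemma}

\begin{proof}
By the \emph{error} of a finite family of points in a circle or an interval we mean its discrepancy, with respect to arcs or subintervals, times its cardinality. The error is subadditive under unions of families. It is at most $2$ for a family with exactly one point in each part of a partition into equal half-open arcs or intervals.

If $j$ runs through a dyadic range $[a2^b,(a+1)2^b)$ with $a\in\Z$ and $0\leq b\leq d$, then each dyadic subinterval of $[0,1)$ of length $2^{-b}$ contains exactly one point $\tau(j)/k$. Any $\Lambda$ consecutive integers split into at most $\Lambda/k+2d$ such ranges. The corresponding points $\tau(j)/k$ thus have error at most $2\Lambda/k+4d$.

Write $m-1=lkP+ik+j$ with $0\leq i<P$ and $0\leq j<k$, so that
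\[
\beta_m=\frac{2\pi}{k}\left(\tau(j)+l+\frac{i+j/k}{P}\right).
\]
We call the $kP$ indices with a given $l$ a \emph{round}. Partition the circle into the $kP$ cells
\[
\frac{2\pi}{k}\left[a+\frac iP,\ a+\frac{i+1}P\right),\qquad0\leq a<k,\quad0\leq i<P.
\]
Round $l$ puts exactly one point in the cell with indices $(a,i)$, and its relative position in that cell is $\tau(a-l)/k$.

Fix $M\leq N$, and let $\Lambda$ be the number of complete rounds among the first $M$ indices. For these rounds, only the cells containing an endpoint of a given arc contribute to its counting error. Since $\Lambda/k\leq N/(k^2P)\leq\Delta$, the complete rounds together have error at most $2(2\Lambda/k+4d)\leq C\Delta$.

The remaining indices split into at most $P+d$ groups in which $l$ and $i$ are fixed and $j$ runs through a dyadic range. A group of size $2^b$ puts one direction in each of $2^b$ equal arcs. These indices therefore have error at most $2(P+d)\leq C\Delta$.
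\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:rate}]
Put $\varepsilon=1/(8k^2)$ and
\[
h(\theta)=1+\varepsilon\cos k\bigl(\theta-\beta_1-\tfrac\pi2\bigr).
\]
Since $h''+h>0$, this is the support function of a convex body $K\subseteq2B^2$. Its area is
\[
\frac12\int_0^{2\pi}(h^2-h'^2)\,d\theta=\pi-\frac\pi2(k^2-1)\varepsilon^2.
\]
Thus $K^*\subseteq B^2$ and $\lambda_2(B^2\setminus K^*)\leq\varepsilon/4$.

We have $k(\beta_m-\beta_{m-1})\equiv2\pi/(kP)$ modulo $2\pi$. By~\eqref{eq:order} and~\eqref{eq:cosine},
\[
h_{K_N}(\theta)\leq g(\theta):=1+\gamma\varepsilon\cos k\bigl(\theta-\beta_N-\tfrac\pi2\bigr),
\qquad
\gamma=\left(\cos\frac{2\pi}{kP}\right)^{N-1}\geq1-\frac{2\pi^2N}{(kP)^2}\geq\frac12.
\]
A point of $K_N$ with polar angle $\theta$ has norm at most $g(\theta)$. Integrating in polar coordinates, we get
\[
\lambda_2(B^2\setminus K_N)\geq\frac12\int_0^{2\pi}(1-g^2)_+\,d\theta\geq\frac12\int_0^{2\pi}(1-g)_+\,d\theta=\gamma\varepsilon\geq\frac\varepsilon2.
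\]
Hence $\lambda_2(K^*\setminus K_N)\geq\varepsilon/4\geq\Delta^2/(512N)$. The body $K/2\subseteq B^2$ and the directions of Lemma~\ref{lem:example} have the required properties.
\end{proof}

\section{Final remarks and extensions}\label{sec:extensions}

Proposition~\ref{prop:linear} also gives a rate without convexity. In this case the initial set enters through the volume of its parallel sets.

\begin{corollary}\label{cor:compact}
For every sequence $(u_m)\subset\Sn$, every $K\in\C^n$ with $K\subseteq B^n$, and every $N\in\N$,
\[
K_N\subseteq(K+\delta B^n)^*,\qquad\text{where }\ \delta=C\left(\frac{\Delta_N^2}{N}\right)^{1/(2n+2)}.
\]
In particular, $\lambda_n(K_N\triangle K^*)\leq2\lambda_n\bigl((K+\delta B^n)\setminus K\bigr)$.
\end{corollary}

\begin{proof}
The inclusion is trivial for $\delta\geq1$, so we may assume that $t=N/\Delta_N^2\geq4$. Put $J=\lfloor\sqrt t\rfloor$, $\ell=\lfloor N/(J+1)\rfloor$, and $L_j=K_{j\ell}$. In every dimension, \eqref{eq:order} and Proposition~\ref{prop:linear} give $R(L_{j+1})\leq w(L_j)+C/\sqrt t$ for $1\leq j\leq J$. Summing over $j$, we find some $L\in\{L_1,\ldots,L_J\}$ with
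\[
R-w(L)\leq C/\sqrt t,\qquad\text{where }R=R(L)\leq1.
\]

Suppose that a point $Rv$, with $v\in\Sn$, has distance $s>0$ from $L$. If $v'\in\Sn$ and $|v'-v|\leq s/2$, then every $x\in L$ satisfies
\[
s^2/4\leq|x-Rv'|^2\leq2R(R-x\cdot v').
\]
Hence $h_L(v')\leq R-s^2/8$, and integration gives $R-w(L)\geq cs^{n+1}$. With a suitable constant in the definition of $\delta$, it follows that $R\Sn\subseteq L+\delta B^n$.

The set $L$ is a symmetral in some direction $u$, so $L+\delta B^n$ contains $[x,\rho_ux]$ whenever it contains $x$. Therefore $RB^n\subseteq L+\delta B^n$. By~\eqref{eq:parallel}, the latter set has volume at most $\lambda_n(K+\delta B^n)$. Thus $K_N\subseteq RB^n\subseteq(K+\delta B^n)^*$. The last assertion follows from $\lambda_n(K_N\triangle K^*)=2\lambda_n(K_N\setminus K^*)$.
\end{proof}

The proofs of Theorem~\ref{thm:main}(i), and of Theorem~\ref{thm:rate} for $n\geq3$, use the discrepancy only through~\eqref{eq:dense}. This allows us to transfer sequences from a cube to the sphere by maps that need not preserve measure.

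\begin{corollary}\label{cor:cube}
Let $F:[0,1]^s\to\Sn$ be continuous and onto, and let $u_m=F(\xi_m)$ for a sequence $(\xi_m)\subset[0,1]^s$. Then Theorem~\ref{thm:main}(i) and the case $n\geq3$ of Theorem~\ref{thm:rate} remain valid when $D_N$ is the discrepancy of $(\xi_m)$ with respect to closed axis-parallel boxes. The constants may then depend on $F$.
\end{corollary}

\begin{proof}
Given $\eta>0$, divide $[0,1]^s$ into $b$ equal cubes whose images have diameter at most $\eta$. As in~\eqref{eq:hit}, a block in $[1,N]$ of length at least $3b\Delta_N$ puts a point $\xi_m$ in each cube. It is therefore $\eta$-dense, so~\eqref{eq:dense} holds with $A_\eta=3b$.
\end{proof}

For example, a Halton sequence in $[0,1]^{n-1}$ has $\Delta_N=O((\log N)^{n-1})$, see~\cite{kn}. For $n\geq3$, its image under spherical coordinates is an explicit sequence of directions along which every convex body $K\subseteq B^n$ satisfies
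\[
\lambda_n(K_N\triangle K^*)\leq C\exp\bigl(-cN^{1/4}(\log N)^{-(n-1)/2}\bigr),\qquad N\geq2.
\]

Finally, consider the planar sequences with angle increments $\beta_m-\beta_{m-1}=am^{-s}$, where $a>0$ and $0<s<1$. For $s>1/2$ these are the uniformly distributed counterexamples of~\cite[Section~5]{bbgv}. Theorem~\ref{thm:blocks} decides the remaining exponents.

\begin{corollary}\label{cor:powers}
For these sequences, $\dH(K_m,K^*)\to0$ for every $K\in\C^2$ if and only if $s\leq1/2$.
\end{corollary}

\begin{proof}
Only sufficiency remains to be shown. A block of length $W_j=1+\lceil2\pi a^{-1}2^{(j+1)s}\rceil$ in $(2^j,2^{j+1}]$ makes a full turn in steps of size at most $a2^{-js}$. For any fixed $\eta>0$, it is thus $\eta$-dense once $j$ is large. The terms $\lfloor2^j/W_j\rfloor/W_j$ have order $2^{j(1-2s)}$, so their sum diverges when $s\leq1/2$.
\end{proof}

\end{document}
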